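\documentclass[11pt, a4paper]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\rot}{curl}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Rin}{R_{\mathrm{in}}}

\begin{document}

\title{A Short Proof of the Ekholm--Kova\v r\'{\i}k--Portmann\\
Estimates for Magnetic Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ekholm, Kova\v r\'{\i}k and Portmann bounded from below the amount by which a
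magnetic field raises the lowest Dirichlet eigenvalue of a planar domain.
We give a short, self-contained proof of their theorem, with a simpler and
better constant. The same argument yields their bounds for the magnetic
Neumann eigenvalue. Their improvement of the commutator estimate is included
with a condensed proof.
\end{abstract}

\section{Introduction}
Consider a bounded, connected, open set $\Omega\subset\R^2$ and a real magnetic
field $B\in L^\infty_{loc}(\R^2)$. Let $A$ be a vector potential with
$\rot A=B$, chosen as in Section~\ref{sec:first}, and put $\Pi:=-i\nabla+A$.
The lowest eigenvalue of the magnetic Dirichlet Laplacian is
\[
  \lambda_1(\Omega,B):=\inf_{0\neq u\in C_c^\infty(\Omega)}
  \frac{h_{\Omega,A}[u]}{\norm{u}^2},
  \qquad h_{\Omega,A}[u]:=\int_\Omega|\Pi u|^2\,dx .
\]
For a Lipschitz domain, the infimum of the same quotient over $H^1(\Omega)$ is
the lowest Neumann eigenvalue $\mu_1(\Omega,B)$.

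Two classical tools bound the form from below. One is the commutator
estimate~\cite{AHS},
\begin{equation}\label{eq:comm}
  h_{\Omega,A}[u]\geq\pm\int_\Omega B\,|u|^2\,dx,\qquad u\in C_c^\infty(\Omega).
\end{equation}
The other is the diamagnetic inequality \cite[Theorem~7.21]{LL},
\begin{equation}\label{eq:dia}
  |\Pi u|\geq\bigl|\nabla|u|\bigr|\quad\text{a.e.},\qquad u\in H^1(\Omega),
\end{equation}
which gives $\lambda_1(\Omega,B)\geq\lambda_1(\Omega,0)$. The case of equality
was analyzed by Helffer~\cite{He}.

Ekholm, Kova\v r\'{\i}k and Portmann \cite{EKP} found explicit remainders in
both bounds. Their \textit{estimate of the first type}
\cite[Theorem~2.1]{EKP} improves \eqref{eq:comm}. It was followed by a
semiclassical study of the Dirichlet Pauli operator, see \cite{HS,BLRS}.
Their \textit{estimate of the second type} \cite[Theorem~3.1]{EKP} states that
if $B$ is not the zero field in $\Omega$, then
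\begin{equation}\label{eq:EKP}
  \lambda_1(\Omega,B)-\lambda_1(\Omega,0)\geq D(y,B)>0
  \qquad\text{for some } y\in\Omega,
\end{equation}
with the constant recalled in \eqref{def:D} below. Its Neumann counterpart is
\cite[Theorem~3.8]{EKP}. See \cite{FH} for a discussion of the latter, and
\cite{CLPS} for Neumann bounds on smooth domains in terms of the rolling radius.

\subsection{Overview of the Main Results}
Our main purpose is to simplify the proof of \eqref{eq:EKP}. The only proof
known to us has two parts. The first is a magnetic Poincar\'e inequality on a
disc, which \cite{EKP} quotes from \cite{EK}. There it is derived from an
inequality of Laptev and Weidl on circles \cite{LW}, using a cut-off function
built from the flux, a bound on its derivative, and two weighted Poincar\'e
inequalities, one of which involves a Bessel zero. The second part splits the
energy, passes to a Schr\"odinger operator with a step potential, and estimates
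that operator by an orthogonal decomposition, an auxiliary inequality and a
further minimization.

In Section~\ref{sec:second} each part is replaced by one observation.
\begin{itemize}
\item On each radius of the disc, compare the modulus of the function with its
minimum over an outer segment. The Cauchy--Schwarz inequality then gives the
magnetic Poincar\'e inequality, with no cut-off and no derivative of the flux.
\item Project the non-magnetic ground state $\phi_1$ onto $|u|$, rather than
$|u|$ onto $\phi_1$. If $u$ has low energy, then $|u|$ is both close to $\phi_1$
and small on the disc, and the triangle inequality finishes the proof.
\end{itemize}
The result, Theorem~\ref{thm:second}, implies \eqref{eq:EKP} with its original
constant. The appendix serves only to compare the two constants. The
constant-field and Neumann bounds of \cite[Section~3]{EKP} follow as well.

We keep from \cite{EKP} the ground state substitution and the use of the
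spectral gap, and from \cite{LW,EK} the separation of angular and radial energy.
The gap enters through Eckart's inequality \cite{Ec}, and the last step is close
in spirit to Kitaev's geometric lemma on sums of non-negative operators
\cite{KSV}.

Section~\ref{sec:first} treats the estimate of the first type, whose original
proof is already short. There we claim no new idea: we only treat both signs at
once and obtain the two computations of \cite{EKP} from a single identity.

\subsubsection*{Notation:}
We write $\B(y,R)$ for the open disc with center $y$ and radius $R$, and set
$\delta(y):=\dist(y,\partial\Omega)$ and $\Rin:=\sup_\Omega\delta$. The norms of
$L^2(\Omega)$ and $L^2(\B)$ are $\norm{\cdot}$ and $\norm{\cdot}_\B$, and
$r\wedge\rho:=\min\{r,\rho\}$. Results of \cite{EKP} are numbered as in the
arXiv version.

\section{Estimates of the First Type}\label{sec:first}
Following \cite{EKP}, fix an open disc containing $\overline\Omega$, and let
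$\F(B)$ be the set of real solutions of $\Delta\Psi=B$ in that disc. The
logarithmic potential is one such solution. By elliptic regularity all of them
lie in $W^{2,p}_{loc}$ for every $p<\infty$, and hence in $C^1$. We use the
continuous vector potentials
\[
  A=(-\partial_2\Psi,\partial_1\Psi),\qquad\Psi\in\F(B).
\]
Any two of these differ by a smooth curl-free field on a disc, so they are
related by a smooth gauge transformation. Put
\[
  \D(\Omega,B):=\inf_{\Psi\in\F(B)}\Bigl(\sup_\Omega\Psi-\inf_\Omega\Psi\Bigr).
\]

\begin{theorem}[{\cite[Theorem~2.1]{EKP}}]\label{thm:first}
Every $u\in C_c^\infty(\Omega)$ satisfies
\[
  h_{\Omega,A}[u]\mp\int_\Omega B\,|u|^2\,dx
  \geq e^{-2\D(\Omega,B)}\,\lambda_1(\Omega,0)\,\norm{u}^2 .
\]
\end{theorem}

\begin{proof}
Since $[\Pi_1,\Pi_2]=-iB$, the left side equals
$\norm{(\Pi_1\mp i\Pi_2)u}^2$. For $A=0$ this identity reads
$\norm{(\partial_1\mp i\partial_2)v}=\norm{\nabla v}$, and it extends by density
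to $v\in H_0^1(\Omega)$. Take $v=e^{\pm\Psi}u$. By the product rule,
$(\Pi_1\mp i\Pi_2)u=-ie^{\mp\Psi}(\partial_1\mp i\partial_2)v$, so
\[
  \norm{(\Pi_1\mp i\Pi_2)u}^2
  \geq\bigl(\inf_\Omega e^{\mp2\Psi}\bigr)\norm{\nabla v}^2
  \geq\bigl(\inf_\Omega e^{\mp2\Psi}\bigr)\bigl(\inf_\Omega e^{\pm2\Psi}\bigr)
  \lambda_1(\Omega,0)\norm{u}^2 .
\]
Gauge invariance allows us to optimize over $\Psi$.
\end{proof}

The factorization used here is that of Aharonov and Casher \cite{AC}. It also
underlies the proofs in \cite{EKP,HS}.

\section{Estimates of the Second Type}\label{sec:second}
\subsection{Dirichlet boundary conditions}
Let $\phi_1>0$ be the normalized ground state of the non-magnetic Dirichlet
Laplacian. Write $\lambda_k:=\lambda_k(\Omega,0)$ for its eigenvalues and
$\gamma:=\lambda_2-\lambda_1>0$ for its gap. For a disc
$\B=\B(y,R)\subset\Omega$ and $0\leq r\leq R$, define
\[
  q:=\frac{\inf_\B\phi_1^2}{\sup_\B\phi_1^2},\qquad
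  \Phi(r):=\frac1{2\pi}\int_{\B(y,r)}B\,dx,\qquad
  m(r):=\dist(\Phi(r),\Z).
\]
The constant in \eqref{eq:EKP} is
\begin{equation}\label{def:D}
  D(y,B)=\sup_{0<R<\delta(y)}
  \Bigl(\frac4\gamma+\frac{2c_1}{q}\Bigr)^{-1}\int_{\B(y,R)}\phi_1^2\,dx ,
\end{equation}
where $c_1$ is given by \eqref{def:c1}, and $c_1=\infty$ if $m$ vanishes on
$[0,R]$. In the notation of \cite{EKP}, $F_1=1/c_1$ and the factor in front of
the integral is $F_3$. In place of $c_1$ we use, for $0<\rho<R$,
\begin{equation}\label{def:K}
  K:=\frac{R^2}{2}\Bigl(\frac1J+\frac R\rho\Bigr),
  \qquad J:=\int_\rho^R m(t)^2\,\frac{dt}{t}.
\end{equation}

\begin{theorem}\label{thm:second}
Let $\Omega\subset\R^2$ be a bounded domain and $B\in L^\infty_{loc}(\R^2)$.
If $y\in\Omega$, $0<\rho<R<\delta(y)$ and $J>0$, then
\begin{equation}\label{eq:main}
  \lambda_1(\Omega,B)-\lambda_1(\Omega,0)\geq
  \Bigl(\sqrt{1/\gamma}+\sqrt{K/q}\,\Bigr)^{-2}\int_{\B(y,R)}\phi_1^2\,dx .
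\end{equation}
In particular, the left side is at least $D(y,B)$ for every $y\in\Omega$.
Unless $B=0$ a.e.\ in $\Omega$, there is a point $y$ with $D(y,B)>0$.
\end{theorem}

We first prove the Poincar\'e inequality on the disc.

\begin{lemma}\label{lem:disc}
If $\B=\B(y,R)\subset\Omega$ and $J>0$, then
$\norm{v}_\B^2\leq K\norm{\Pi v}_\B^2$ for all $v\in H^1(\B)$.
\end{lemma}

\begin{proof}
By density we may take $v\in C^1(\overline\B)$. In polar coordinates about $y$,
with $b:=rA\cdot e_\theta$,
\[
  |\Pi v|^2=|(-i\partial_r+A\cdot e_r)v|^2+r^{-2}|(-i\partial_\theta+b)v|^2 .
\]
The first term is at least $|\partial_rf|^2$, where $f:=|v|$. For the second we
recall the argument of \cite{LW}. By Stokes' theorem $b(r,\cdot)$ has mean value
$\Phi(r)$, so $\sigma(\theta):=\int_0^\theta(b-\Phi)$ is $2\pi$-periodic.
Parseval's identity gives
\[
  \int_0^{2\pi}|(-i\partial_\theta+b)v|^2\,d\theta
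  =\int_0^{2\pi}|(-i\partial_\theta+\Phi)(e^{i\sigma}v)|^2\,d\theta
  \geq m(r)^2\int_0^{2\pi}f^2\,d\theta .
\]
Writing $f'$ for the radial derivative, we thus have
\[
  \norm{\Pi v}_\B^2\geq\int_0^{2\pi}(V+T)\,d\theta,\qquad
  V(\theta):=\int_0^R m^2f^2\,\frac{dt}t,\quad
  T(\theta):=\int_0^R|f'|^2\,t\,dt .
\]

Now fix $\theta$, and let $s$ be a minimum point of $f$ on $[\rho,R]$. Then
$Jf(s)^2\leq V$. For $0<r<R$, both $r$ and $s$ lie in $[r\wedge\rho,R]$, so
\[
  f(r)\leq f(s)+\int_{r\wedge\rho}^R|f'|\,dt
  \leq\Bigl(\frac VJ\Bigr)^{1/2}+\Bigl(T\log\frac R{r\wedge\rho}\Bigr)^{1/2}.
\]
By Cauchy--Schwarz,
$f(r)^2\leq\bigl(\frac1J+\log\frac R{r\wedge\rho}\bigr)(V+T)$.
Integration against $r\,dr\,d\theta$ proves the lemma, since
$\log x+\frac12\leq x$ gives
\[
  \int_0^R\Bigl(\frac1J+\log\frac R{r\wedge\rho}\Bigr)r\,dr
  =\frac{R^2}2\Bigl(\frac1J+\log\frac R\rho\Bigr)+\frac{\rho^2}4\leq K .\qedhere
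\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $u\in C_c^\infty(\Omega)$ with $\norm u=1$, and put
\[
  E:=h_{\Omega,A}[u]-\lambda_1,\qquad v:=u/\phi_1,\qquad
  \alpha:=\int_\Omega|u|\,\phi_1\,dx\in[0,1].
\]
The product rule gives
$|\Pi u|^2=\phi_1^2|\Pi v|^2+\nabla\phi_1\cdot\nabla(\phi_1|v|^2)$. Integrating
and using $-\Delta\phi_1=\lambda_1\phi_1$, we get $E=\norm{\phi_1\Pi v}^2$.
Hence Lemma~\ref{lem:disc} yields
\begin{equation}\label{eq:small}
  \frac qK\,\norm u_\B^2\leq\norm{\phi_1\Pi v}_\B^2\leq E .
\end{equation}
By \eqref{eq:dia} and the spectral theorem,
$h_{\Omega,A}[u]\geq\lambda_1\alpha^2+\lambda_2(1-\alpha^2)$. Therefore
\begin{equation}\label{eq:close}
  \gamma\,\bigl\lVert\phi_1-\alpha|u|\bigr\rVert^2=\gamma\,(1-\alpha^2)\leq E .
\end{equation}
The triangle inequality now gives
\[
  \norm{\phi_1}_\B\leq\bigl\lVert\phi_1-\alpha|u|\bigr\rVert_\B+\norm u_\B
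  \leq\Bigl(\sqrt{1/\gamma}+\sqrt{K/q}\,\Bigr)\sqrt E ,
\]
and \eqref{eq:main} follows on taking the infimum over $u$.

It remains to read off the assertions about $D(y,B)$. If $m$ does not vanish
identically on $[0,R]$, Lemma~\ref{lem:compare} provides a $\rho$ with
$K\leq\frac32c_1<\infty$. Cauchy--Schwarz with the weights $\frac14,\frac34$
then gives
\[
  \Bigl(\sqrt{1/\gamma}+\sqrt{K/q}\,\Bigr)^2\leq\frac4\gamma+\frac{4K}{3q}
  \leq\frac4\gamma+\frac{2c_1}q .
\]
The other radii contribute zero to \eqref{def:D}, so the left side of
\eqref{eq:main} is at least $D(y,B)$. Finally, if $y$ is a Lebesgue point of $B$
with $B(y)\neq0$, then $m(r)\sim|B(y)|r^2/2$ as $r\to0$, and so $D(y,B)>0$.
\end{proof}

\begin{rem}
The proof of \eqref{eq:main} works with $K$ replaced by any constant for which
the Poincar\'e inequality on $\B$ holds. Thus \eqref{eq:EKP} also follows,
without the appendix, if $F_1$ is taken to be the optimal constant
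$\mu_1(\B,B)$. Moreover, this section applies to every real
$A\in L^\infty(\Omega;\R^2)$ with $\rot A=B$, even if $\Omega$ has holes. On a
disc such an $A$ differs from ours by the gradient of a Lipschitz function, and
the continuity of $A$ was used only in Lemma~\ref{lem:disc}.
\end{rem}

\begin{rem}
The constant $K$ can be much smaller than $c_1$. Let $B=\eps^{-2}$ on
$\B(y,\eps)$ and $B=0$ elsewhere, with $\eps<\rho=R/2$. Then $J=\frac14\log2$
and $K<4R^2$, whereas \eqref{eq:c0} gives $c_1\geq R^3/(6\eps)$.
\end{rem}

For a constant field it is useful to combine several discs.

\begin{corollary}\label{cor:const}
Let $B=B_0>0$. Let $\B_1,\dots,\B_N\subset\Omega$ be disjoint discs of radius
$R\leq B_0^{-1/2}$, and let $q_j$ be the value of $q$ for $\B_j$. Then
\begin{equation}\label{eq:const}
  \lambda_1(\Omega,B_0)-\lambda_1(\Omega,0)\geq
  \frac12\sum_{j=1}^N\frac{B_0^2R^2q_j\,\gamma}{B_0^2R^2q_j+10\,\gamma}
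  \int_{\B_j}\phi_1^2\,dx .
\end{equation}
\end{corollary}

\begin{proof}
Here $m(r)=B_0r^2/2$. For $\rho=R/2$ we find $J=\frac{15}{256}B_0^2R^4$ and
\[
  K=\frac{128}{15B_0^2R^2}+R^2\leq\frac{10}{B_0^2R^2}.
\]
Discard the discs with $q_j=0$. On each of the others, the triangle and
Cauchy--Schwarz inequalities give
\[
  \Bigl(\frac1\gamma+\frac K{q_j}\Bigr)^{-1}\norm{\phi_1}_{\B_j}^2
  \leq\gamma\,\bigl\lVert\phi_1-\alpha|u|\bigr\rVert_{\B_j}^2
  +\frac{q_j}K\norm u_{\B_j}^2 .
\]
By \eqref{eq:close} and the first inequality in \eqref{eq:small}, the right
sides add up to at most $2E$.
\end{proof}

With $N=1$ this implies \cite[Corollary~3.4]{EKP}. With $R=\frac12B_0^{-1/2}$ it
implies the bound of \cite[Corollary~3.5]{EKP} for any disjoint family of discs
of that radius.

\subsection{Neumann boundary conditions}
The non-magnetic ground state is now constant, so the argument needs no
substitution.

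\begin{theorem}\label{thm:neumann}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and $B=B_0>0$. Write
$\mu_2:=\mu_2(\Omega,0)$ for the first positive non-magnetic Neumann
eigenvalue, and $N:=\lfloor B_0\Rin^2\rfloor$. Then
\begin{align*}
  \mu_1(\Omega,B_0)&\geq\frac\pi{|\Omega|}\,
  \frac{B_0^2\Rin^4\,\mu_2}{2B_0^2\Rin^2+20\,\mu_2}
  &&\text{if } B_0\leq\Rin^{-2},\\
  \mu_1(\Omega,B_0)&\geq\frac\pi{|\Omega|}\,
  \frac{N\mu_2}{8B_0+320\,\mu_2}
  &&\text{if } B_0>\Rin^{-2}.
\end{align*}
\end{theorem}

\begin{proof}
Replace $\phi_1,\lambda_1,\lambda_2$ by $|\Omega|^{-1/2},0,\mu_2$. Then
\eqref{eq:small} and \eqref{eq:close} hold for every normalized
$u\in H^1(\Omega)$, with $q=1$ and $\gamma=\mu_2$. Hence the right side of
\eqref{eq:const} is a lower bound for $\mu_1(\Omega,B_0)$. A single disc of
radius $\Rin$ gives the first inequality.

For the second, let $k:=\lceil\sqrt N\,\rceil$. Since $N\geq(k-1)^2+1$, we have
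$2N-k^2\geq(k-2)^2\geq0$. An open square of side $kB_0^{-1/2}$ therefore has
half-diagonal at most $\sqrt{N/B_0}\leq\Rin$, and so fits into $\Omega$. It
contains $k^2\geq N$ disjoint discs of radius $\frac12B_0^{-1/2}$, and we use
$N$ of them.
\end{proof}

\begin{rem}
The bounds of \cite[Theorem~3.8]{EKP} have the same numerators and the larger
denominators $4B_0^2\Rin^2+24\mu_2$ and $32B_0+384\mu_2$.
\end{rem}

\appendix
\section{Appendix}
We recall the constant $c_1$ of \cite{EK,EKP} and compare it with $K$. Only its
definition is used. Suppose that $m$ does not vanish identically on $[0,R]$, and
put $a(r):=m(r)/r$, $a(0):=0$. Since $B$ is bounded on the disc, $m=O(r^2)$ and
$m'=O(r)$, so $a$ is Lipschitz. Let $r_0\in(0,R]$ be any maximum point of $a$,
and set $\mu_0:=1/a(r_0)$ and $\nu_0:=\norm{a'}_{L^\infty(0,R)}$. Then
\begin{equation}\label{def:c1}
\begin{aligned}
  c_0&:=4\max\Bigl\{\frac{r_0^2}{j_{0,1}^2},\
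  \frac{2R^3-3R^2r_0+r_0^3}{6r_0}\Bigr\},\\
  c_1&:=\max\bigl\{2\mu_0^2+4c_0\nu_0^2\mu_0^4,\ c_0\bigr\}<\infty,
\end{aligned}
\end{equation}
where $j_{0,1}=2.404\ldots<\sqrt6$ is the first zero of the Bessel function
$J_0$.

\begin{lemma}\label{lem:compare}
For $\rho=r_0/2$ we have $J>0$ and $K\leq\frac32c_1$.
\end{lemma}

\begin{proof}
Put $w:=1/(\mu_0\nu_0)$, $z:=w/R$ and $L:=\mu_0^2R^3/(r_0w^2)$. From
$a(r_0)\leq\nu_0r_0$ and $m(r_0)\leq\frac12$ we get $w\leq r_0\leq\mu_0/2$.
We will use twice that
\begin{equation}\label{eq:cubic}
  4x^3-3x+1=(2x-1)^2(x+1)\geq0,\qquad x\geq0 .
\end{equation}

For $\frac12\leq\tau\leq1$, the point $t=r_0-(1-\tau)w$ satisfies
$t\geq\tau r_0\geq\rho$, and $a(t)\geq\tau/\mu_0$ by the Lipschitz bound. Hence
\[
  J=\int_\rho^Ra(t)^2\,t\,dt\geq\frac{r_0w}{\mu_0^2}\int_{1/2}^1\tau^3\,d\tau
  \geq\frac{2r_0w}{9\mu_0^2}.
\]
As $R^3/r_0=Lw^2/\mu_0^2\leq L/4$, inequality \eqref{eq:cubic} with $x=z$ gives
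\[
  K=\frac{R^2}{2J}+\frac{R^3}{r_0}\leq\frac L4\,(9z+1)\leq L\,(3z^3+1)
  =\frac{3\mu_0^2w}{r_0}+L\leq3\mu_0^2+L .
\]

Next take $x=r_0/R$ and bound the maximum in $c_0$ by a weighted mean:
\begin{equation}\label{eq:c0}
  c_0\geq\frac{R^3}{6r_0}\cdot4\max\{x^3,\,2-3x+x^3\}
  \geq\frac{R^3}{6r_0}\,(4x^3-3x+2)\geq\frac{R^3}{6r_0}.
\end{equation}
Therefore $\frac32c_1\geq3\mu_0^2+6c_0\mu_0^2/w^2\geq3\mu_0^2+L\geq K$.
\end{proof}

\end{document}
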